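\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lm}[1]{\lfloor #1\rfloor}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}\ }

\title[The hair-trigger effect in arbitrary domains]
{A short proof of the hair-trigger effect in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi proved that the hair-trigger effect holds for the Fisher-KPP equation
under Neumann boundary condition in every uniformly smooth domain. We derive
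this theorem from a single integration by parts, which shows that
$\int_\Om(\sqrt\theta-\sqrt u\,)_+^2\,e^{-2\eps|x|}dx$ is a Lyapunov functional
for small $\theta$ and $\eps$. The proof uses no principal eigenvalue, comparison
principle or Harnack inequality. It does not use the regularity of the boundary
either, so it also covers the non-uniformly smooth domains left open by Rossi.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\partial_tu=\Delta u+f(u)$ in $\R^d$ goes back to
Fisher~\cite{Fisher} and to Kolmogorov, Petrovski and Piskunov~\cite{KPP}.
If $f'(0)>f(0)=0$, a population governed by it colonises the whole space however
small it is initially. This is the \emph{hair-trigger effect} of Aronson and
Weinberger~\cite{AW}. In a habitat $\Om$ with impermeable boundary, the model
becomes
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\nabla\cdot(A(x)\nabla u)+f(x,u), & t>0,\ x\in\Om,\\
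\nu\cdot A(x)\nabla u=0, & t>0,\ x\in\partial\Om,
\end{cases}
\end{equation}
where $\nu$ is the outer normal, and one asks whether the shape of $\Om$ can
prevent the invasion. Berestycki, Hamel and Nadirashvili
\cite[Theorem~1.7]{BHN} ruled this out for uniformly smooth domains subject to
two conditions, on the geodesic distance and on the growth of the volume.
The main application of Rossi's paper~\cite{Rossi} removes both conditions.

\begin{theorem}[{\cite[Corollary 2.8]{Rossi}}]\label{thm:Rossi}
Let $\partial\Om$ be uniformly of class $C^2$, let $A$ be bounded and uniformly
elliptic, and let $f=f(u)$ satisfy $f'(0)>f(0)=0$. If $u$ solves~\eqref{P} with
initial datum $u_0\geq0$, $u_0\not\equiv0$, then
\begin{equation}\label{HT}
\inf_{x\in\Om}\Big(\liminf_{t\to+\infty}u(t,x)\Big)>0.
\end{equation}
\end{theorem}

The proof in~\cite{Rossi} is spectral. Lipschitz truncations of $\Om$ are selected
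by the Morse-Sard theorem. Principal eigenfunctions are constructed on them,
using the theory of mixed boundary value problems and barriers at the corners.
The eigenvalues are estimated through a Rayleigh-Ritz formula and a lemma on
volume growth. Comparison with the eigenfunctions then gives a lower bound at
some points, and chains of interior and boundary Harnack inequalities carry it to
all of $\Om$. Whether~\eqref{HT} holds without uniform smoothness is left there
as an open question.

We know of two other approaches, both through the uniqueness of steady states.
Berestycki and Graham \cite[Theorem~1.1, Proposition~1.8]{BG} treat strong-KPP
reactions in uniformly $C^{2,\gamma}$ domains, by means of the principal
eigenvalues of the limits of $\Om$ at infinity. Rossi and Tough~\cite{RT} prove
uniqueness for the logistic Dirichlet problem in nonsmooth domains when $d\leq6$,
and show that it can fail when $d\geq7$. They note that their proofs would also
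apply to locally $C^1$ Neumann boundaries, which would give~\eqref{HT} in such
domains for $d\leq6$.

Here we prove Theorem~\ref{thm:Rossi} directly, for every domain and in every
dimension. We show that a weighted, one-sided Hellinger distance from $u$ to a
small constant $\theta$ is nonincreasing in time. Its dissipation forces
$\min\{u,\theta\}$ to approach either $0$ or $\theta$. The first option is
impossible, because $0$ is the state at which the distance is largest.

The ingredients are classical. Testing an equation with a negative power of the
solution times a squared cutoff is Moser's device~\cite{Moser}. Slowly decaying
exponential weights were used by Brooks~\cite{Brooks} to relate volume growth to
the spectrum. The final argument is a form of LaSalle's invariance principle.
Localised Lyapunov functionals with density $s-1-\log s$ are a known tool for
classifying entire solutions that are already bounded away from zero, see for
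instance \cite[Section~4]{DGGS}. Our observation is that the bounded density
$(1-\sqrt s)_+^2$ needs no such lower bound, and in fact produces one.

\section{Main results}

Throughout, $\Om\subset\R^d$ is a nonempty connected open set. The matrix field
$A$ is measurable and symmetric. Its eigenvalues are bounded above by a constant
$\Lambda$ in $\Om$, and bounded below by a positive constant on each compact
subset of $\Om$. Integrals are over $\Om$ unless otherwise indicated, and
$s_+:=\max\{s,0\}$. Since $\partial\Om$ may have no normal, we read~\eqref{P} in
the weak sense.

\begin{definition}\label{def:sol}
A \emph{solution} of~\eqref{P} is a continuous function $u\geq0$ on
$(0,+\infty)\times\Om$ such that $u$, $\partial_tu$, $\nabla u$ and $f(x,u)$ belong
to $L^2((t_1,t_2)\times(\Om\cap B_R))$ for all $0<t_1<t_2$ and $R>0$, and such
that, for a.e.\ $t>0$,
\begin{equation}\label{weak}
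\int\big(\psi\,\partial_tu+\nabla\psi\cdot A\nabla u\big)=\int f(x,u)\,\psi
\end{equation}
for all $\psi\in H^1(\Om)$ vanishing outside a bounded set.
\end{definition}

In the framework of~\cite{Rossi}, the data are locally smooth and the solution
issued from $u_0\geq0$ is nonnegative and classical up to the boundary for $t>0$.
It satisfies Definition~\ref{def:sol} by the divergence theorem, and
$u_0\not\equiv0$ implies $u\not\equiv0$.

\subsection{The hair-trigger effect}

\begin{theorem}\label{thm:main}
Assume that, for some $a,\theta>0$,
\begin{equation}\label{fa}
f(x,s)\geq as\qquad\text{for all }x\in\Om,\ s\in[0,\theta].
\end{equation}
Then every solution $u\not\equiv0$ of~\eqref{P} satisfies
$$\liminf_{t\to+\infty}\Big(\min_{x\in Q}u(t,x)\Big)\geq\theta
\qquad\text{for every compact set }Q\subset\Om.$$
\end{theorem}

If $f=f(u)$ is continuous and $f'(0)>f(0)=0$, then~\eqref{fa} holds, with some
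$a>0$, for every $\theta$ below the first positive zero of $f$. This gives the
following result, which contains Theorem~\ref{thm:Rossi} and answers the question
in~\cite{Rossi}.

\begin{corollary}\label{cor:ht}
Let $f=f(u)$ be continuous with $f'(0)>f(0)=0$. In any domain $\Om$, every
solution $u\not\equiv0$ of~\eqref{P} satisfies
$$\inf_{x\in\Om}\Big(\liminf_{t\to+\infty}u(t,x)\Big)
\geq\inf\{s>0\,:\,f(s)=0\}\in(0,+\infty].$$
\end{corollary}

\subsection{Sign-changing growth rates}

It is remarked in~\cite{Rossi} that Theorem~\ref{thm:Rossi} extends to growth
rates that are positive only on average. We recover this extension too, again
without eigenvalues. Following~\cite{Rossi}, let $\Om_r(y)$ be the connected
component of $\Om\cap B_r(y)$ that contains $y$, and set
$$\lm c:=\liminf_{r\to+\infty}\ \inf_{y\in\Om}\,
\frac1{|\Om_r(y)|}\int_{\Om_r(y)}c.$$

\begin{theorem}\label{thm:mean}
Let $\partial\Om$ be uniformly of class $C^2$ and let
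$A\in C^1_{loc}(\overline\Om)$ be bounded and uniformly elliptic. Assume that
$f(x,s)\geq c(x)s$ for $x\in\Om$ and $s\in[0,\theta]$, where $\theta>0$,
$c\in L^\infty(\Om)$ and $\lm c>0$. Then every classical solution $u\geq0$,
$u\not\equiv0$, of~\eqref{P} satisfies~\eqref{HT}.
\end{theorem}

Under the hypotheses of~\cite{Rossi}, the condition $\lm{f_s(\cdot,0)}>0$ allows
one to take $c=f_s(\cdot,0)-\eta$ with $\eta>0$ small.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and
hence of Theorem~\ref{thm:Rossi}. It quotes two results: Rellich's theorem on
balls, and the interior $L^2$-$L^\infty$ estimate for linear parabolic equations.
Section~\ref{sec:mean} is needed only for Theorem~\ref{thm:mean}. The general
theory of principal eigenvalues developed in~\cite{Rossi} is neither used nor
reproved.

\section{Lyapunov functional and invasion}\label{sec:main}

Replacing $u$ by $u/\theta$ and $f(x,s)$ by $f(x,\theta s)/\theta$, we assume from
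now on that $\theta=1$. We write
$$z:=\min\{u,1\},\qquad |\xi|_A^2:=\xi\cdot A\xi.$$
Let $F\in C^1([0,+\infty))$ vanish on $[1,+\infty)$, with $F'$ Lipschitz and
piecewise $C^1$. Let $\vp\in W^{1,\infty}(\Om)$ vanish outside a bounded set.
Then $t\mapsto\int F(u)\vp^2$ is locally absolutely continuous, and the choice
$\psi=F'(u)\vp^2$ in~\eqref{weak} gives, for a.e.\ $t$,
\begin{equation}\label{id}
\frac d{dt}\int F(u)\vp^2+\int F''(u)\,\vp^2|\nabla u|_A^2
=\int F'(u)\big(f(x,u)\vp^2-2\vp\,\nabla\vp\cdot A\nabla u\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the bounded continuous functions
$$G(s):=(1-\sqrt s)_+^2,\qquad H(s):=\sqrt s\,(1-\sqrt s)_+,\qquad s\geq0.$$
They vanish for $s\geq1$. For $0<s<1$ we have $G'(s)=1-s^{-1/2}$ and
$G''(s)=\frac12s^{-3/2}$, so
\begin{equation}\label{GH}
-s^{-1/2}\leq G'\leq0,\qquad sG'=-H,\qquad G''\geq\tfrac12,\qquad
\frac{(G')^2}{G''}=2\sqrt s\,(1-\sqrt s)^2\leq2H.
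\end{equation}
Set $\eps:=\sqrt{a/(8\Lambda)}$ and let $\mu$ be the finite measure
$e^{-2\eps|x|}dx$ on $\Om$. Define
$$E(t):=\int G(z)\,d\mu,\qquad
D(t):=\int\Big(\frac14|\nabla z|_A^2+\frac a2H(z)\Big)d\mu.$$

\step1{The functional $E$ is nonincreasing.}
We claim that
\begin{equation}\label{Lyap}
E(t_2)+\int_{t_1}^{t_2}D(t)\,dt\leq E(t_1)\qquad\text{for all }0<t_1<t_2.
\end{equation}
Take $\delta\in(0,1)$, put $v:=u+\delta$, and apply~\eqref{id} with
$F=G(\cdot+\delta)$. Only the set $\{v<1\}$ contributes. On this set,
\eqref{fa}, \eqref{GH} and Young's inequality give
\begin{align*}
G'(v)f(x,u)&\leq a\,G'(v)(v-\delta)\leq-aH(v)+a\sqrt\delta,\\
-2G'(v)\,\vp\,\nabla\vp\cdot A\nabla u
&\leq\tfrac12G''(v)\,\vp^2|\nabla u|_A^2+4\Lambda H(v)|\nabla\vp|^2.
\end{align*}
Therefore
$$\frac d{dt}\int G(v)\vp^2+\frac14\int_{\{v<1\}}\vp^2|\nabla u|_A^2
\leq\int H(v)\big(4\Lambda|\nabla\vp|^2-a\vp^2\big)+a\sqrt\delta\int\vp^2.$$
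Choose $\vp=(e^{-\eps|x|}-\delta)_+$, integrate over $(t_1,t_2)$ and let
$\delta\searrow0$. We use monotone convergence in the term containing $\nabla u$.
In the other terms we use dominated convergence, which applies because $G$ and
$H$ are bounded. Since $4\Lambda\eps^2-a=-a/2$ and
$\nabla z=\mathbf 1_{\{u<1\}}\nabla u$ a.e., the limit is~\eqref{Lyap}.

\step2{The functional $E$ tends to $0$.}
By~\eqref{Lyap}, there are times $t_n\to+\infty$ such that
$z(t_n,\cdot)\in H^1_{loc}(\Om)$ and $D(t_n)\to0$. The functions $z(t_n,\cdot)$ take
values in $[0,1]$ and their gradients tend to $0$ in $L^2_{loc}(\Om)$. By Rellich's
theorem on balls compactly contained in $\Om$, a subsequence converges a.e.\ to a
function with zero gradient. As $\Om$ is connected, this function is a constant
$k\in[0,1]$. Dominated convergence and the monotonicity of $E$ yield
$$H(k)=0,\qquad \lim_{t\to+\infty}E(t)=G(k)\,\mu(\Om).$$
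The first equality means that $k=0$ or $k=1$. Now $G(s)<G(0)$ for all $s>0$, so
$E(t_0)<G(0)\mu(\Om)$ at any time $t_0$ for which $u(t_0,\cdot)\not\equiv0$. Since
$E$ is nonincreasing, this excludes $k=0$. Hence $k=1$ and $E(t)\to0$. Because
$(1-z)^2\leq4G(z)$, we conclude that
\begin{equation}\label{L2}
1-z(t,\cdot)\to0\quad\text{in }L^2_{loc}(\Om)\quad\text{as }t\to+\infty.
\end{equation}

\step3{Locally uniform convergence.}
Let $\psi\geq0$ be Lipschitz and compactly supported in $\R^d$. Test~\eqref{weak}
with $\psi\,h_n(u)$, where $h_n(s):=\min\{n(1-s)_+,1\}$. The term containing $h_n'$
is nonpositive. Discarding it and letting $n\to\infty$, we obtain
\begin{equation}\label{trunc}
\int\big(\psi\,\partial_tz+\nabla\psi\cdot A\nabla z\big)
\geq\int_{\{u<1\}}f(x,u)\,\psi.
\end{equation}
The right-hand side is nonnegative by~\eqref{fa}. Thus $w:=1-z$ is a continuous,
nonnegative weak subsolution of $\partial_tw=\nabla\cdot(A\nabla w)$. The local
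boundedness estimate for such subsolutions~\cite{Moser} states that, if
$\overline{B_{2r}(y)}\subset\Om$ and $t>4r^2$, then
$$\sup_{B_r(y)}w(t,\cdot)\leq C\,\|w\|_{L^2((t-4r^2,t)\times B_{2r}(y))},$$
with $C$ depending only on $d$, $r$ and the ellipticity constants of $A$ in
$B_{2r}(y)$. The right-hand side tends to $0$ as $t\to+\infty$ by~\eqref{L2}.
Covering $Q$ with finitely many such balls $B_r(y)$ completes the proof.
\end{proof}

\begin{remark}
The square root meets two requirements at once. First, the error caused by the
weight is of size $\eps^2(G')^2/G''$, and it must be absorbed by the reaction
term $as|G'|$. This fails near $s=0$ for $G(s)=(1-s)_+^2$. Second, $G$ must be
bounded, so that $E$ is finite however fast $u$ decays at infinity. This fails for
$G(s)=s-1-\log s$. The only geometric facts used are that $\Om$ is connected and
that $\mu(\Om)$ is finite.
\end{remark}

\section{The case of a sign-changing growth rate}\label{sec:mean}

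In this section the hypotheses of Theorem~\ref{thm:mean} are in force, with
$\theta=1$, and we set $K:=\|c\|_\infty>0$. By uniform regularity, each point of
$\Om$ is the vertex of a cone of fixed size contained in $\Om$. Hence
$$m(r):=\inf_{y\in\Om}|\Om_r(y)|>0\qquad\text{for all }r>0.$$
We first modify the exponential weight so that its superlevel sets are the
sets~$\Om_r(y)$.

\begin{lemma}\label{lem:weight}
There are $a,R,C_0>0$ with the following property. For every $y\in\Om$ there is
$\vp\in W^{1,\infty}(\Om)$, vanishing outside $\Om_R(y)$, such that
$$\int\vp^2=1,\qquad\vp^2\leq C_0,\qquad
\int\big(c\,\vp^2-|\nabla\vp|_A^2\big)\geq a.$$
\end{lemma}

\begin{proof}
Choose $a,r_0>0$ such that $\int_{\Om_r(y)}c\geq3a|\Om_r(y)|$ for all $y\in\Om$
and $r\geq r_0$. Fix $y$ and let $\rho(x):=\inf\{r>0:x\in\Om_r(y)\}$. Open
connected sets are path-connected, so $\rho$ is finite and $\{\rho<r\}=\Om_r(y)$.
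If the segment $[x,x']$ lies in $\Om$ and $x\in\Om_r(y)$, then
$x'\in\Om_{r+|x-x'|}(y)$. Thus $\rho$ is locally Lipschitz, with
$|\nabla\rho|\leq1$ a.e. For $\eps:=\sqrt{a/(2\Lambda)}$ and $R>r_0$, set
$$\vp:=\big(e^{-\eps\max\{\rho,r_0\}}-e^{-\eps R}\big)_+.$$
Each nonempty set $\{\vp^2>\tau\}$, with $\tau\geq0$, equals $\Om_r(y)$ for some
$r\in(r_0,R]$. Integration in $\tau$ gives $\int c\,\vp^2\geq3a\int\vp^2$.
Next, fix $R$ so large, independently of $y$, that
\begin{equation}\label{mass}
\int\vp^2\geq m(r_0)\big(e^{-\eps r_0}-e^{-\eps R}\big)^2\geq e^{-2\eps R}|B_R|.
\end{equation}
Since $|\nabla\vp|\leq\eps(\vp+e^{-\eps R})\mathbf 1_{\Om_R(y)}$ a.e., we get
$$\int|\nabla\vp|_A^2\leq2\Lambda\eps^2\Big(\int\vp^2+e^{-2\eps R}|B_R|\Big)
\leq2a\int\vp^2.$$
It remains to divide $\vp$ by its $L^2$ norm. By~\eqref{mass}, we can take
$C_0=e^{2\eps R}/|B_R|$.
\end{proof}

The next lemma is a standard weak Harnack inequality. The chaining argument is the
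one in the proof of \cite[Theorem~2.5]{Rossi}.

\begin{lemma}\label{lem:Harnack}
For every $R>0$ there is $C_1>0$ such that, for all $y\in\Om$ and $t>0$,
$$\int_{\Om_R(y)}z(t,\cdot)\leq C_1\inf_{\Om_R(y)}z(t+1,\cdot).$$
\end{lemma}

\begin{proof}
We quote the following fact. Let $w\geq0$ be a continuous weak supersolution of a
uniformly parabolic equation $\partial_tw=\nabla\cdot(\tilde A\nabla w)$, with
bounded measurable coefficients, in a neighbourhood of
$[t,t+\tau]\times\overline{B_{2\sigma}}$. Then
$$\int_{B_\sigma}w(t,\cdot)\leq C\inf_{B_\sigma}w(t+\tau,\cdot),$$
with $C$ depending only on $d,\sigma,\tau$ and the ellipticity constants. This
expresses the interior lower bound for the Dirichlet heat kernel of a ball,
see~\cite{Aronson} or \cite[Section~5]{FS}.

The derivation of~\eqref{trunc} did not use~\eqref{fa}. It shows here that
$e^{Kt}z$ is a weak supersolution of~\eqref{P} with $f\equiv0$. Near $\partial\Om$,
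we flatten the boundary and reflect $e^{Kt}z$ evenly. This produces a
supersolution in a full ball, whose radius and ellipticity constants are
controlled by the uniform regularity of $\partial\Om$. Consequently, there is
$r>0$ such that, for every $\tau>0$,
\begin{equation}\label{locH}
\int_{\Om\cap B_{3r}(x)}z(t,\cdot)\leq
C_\tau\inf_{\Om\cap B_{3r}(x)}z(t+\tau,\cdot)
\qquad\text{for all }x\in\Om,\ t>0.
\end{equation}

Let $\{x_j\}$ be a maximal $r$-separated subset of $\Om_R(y)$. It has at most
$N=N(d,r,R)$ elements, and the sets $V_j:=\Om\cap B_r(x_j)$ cover $\Om_R(y)$.
Take $\tau=1/N$. If $V_i\cap V_j\neq\emptyset$, then $V_j\subset B_{3r}(x_i)$,
so~\eqref{locH} gives
$$\int_{V_j}z(t,\cdot)\leq C_\tau\inf_{V_i}z(t+\tau,\cdot)
\leq\frac{C_\tau}{m(r)}\int_{V_i}z(t+\tau,\cdot).$$
As $\Om_R(y)$ is connected, any $V_j$ is linked to any $V_i$ in exactly $N$ such
steps, repetitions being allowed. Hence
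$\int_{V_j}z(t,\cdot)\leq C_\tau^N\,m(r)^{1-N}\inf_{V_i}z(t+1,\cdot)$ for all $i,j$.
We conclude by summing over $j$ and minimising over $i$.
\end{proof}

We now use~\eqref{id} with a logarithmic density, in the manner of
Nash~\cite{Nash} and Moser~\cite{Moser}.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By the strong maximum principle and Hopf's lemma, $u>0$ in
$(t_0,+\infty)\times\overline\Om$ for some $t_0>0$. Fix $y\in\Om$, take $\vp$ from
Lemma~\ref{lem:weight}, and define for $t>t_0$
$$M(t):=\int(\log z+1-z)\,\vp^2,\qquad J(t):=\int z\,\vp^2\in(0,1].$$
Let $F(s):=s-1-\log s$ for $s<1$ and $F(s):=0$ for $s\geq1$. Identity~\eqref{id}
applies to this $F$, because $u$ is bounded away from $0$ on the support of $\vp$,
locally in time. On $\{u<1\}$ we have
$$\frac{F'(u)^2}{F''(u)}=(1-u)^2\leq1,\qquad F'(u)f(x,u)\leq-(1-u)\,c.$$
Since $M=-\int F(u)\vp^2$, Young's inequality yields, for a.e.\ $t>t_0$,
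\begin{equation}\label{Mprime}
M'\geq\int\big((1-z)\,c\,\vp^2-|\nabla\vp|_A^2\big)\geq a-KJ.
\end{equation}
Set $C:=C_0C_1$. For $t>t_0+1$, Lemma~\ref{lem:Harnack} and Jensen's inequality give
\begin{equation}\label{JM}
C^{-1}J(t-1)\leq\inf_{\Om_R(y)}z(t,\cdot)\leq e^{M(t)}\leq e\,J(t).
\end{equation}
To compensate for the time lag, let $P(t):=M(t)+K\int_{t-1}^tJ(s)\,ds$, so that
$M\leq P\leq M+K$. By~\eqref{Mprime} and~\eqref{JM},
$$P'(t)\geq a-KJ(t-1)\geq a-KCe^{P(t)}.$$
This reads $(e^{-P})'\leq KC-ae^{-P}$, whence
$\liminf_{t\to+\infty}e^{P(t)}\geq a/(KC)$. Using~\eqref{JM} once more, we find
$$\liminf_{t\to+\infty}u(t,y)\geq\frac1C\liminf_{t\to+\infty}J(t)
\geq\frac{a\,e^{-K-1}}{KC^2}.$$
The last quantity does not depend on $y$, which proves~\eqref{HT}.
\end{proof}

\end{document}
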